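# Sharp stability, convergence and de novo formation of discontinuous patterns in reaction–diffusion–ODE systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Härting, Marciniak-Czochra and Takagi proved that certain one-dimensional steady states with jumps are Lyapunov stable under perturbations that are large on a small set. We prove this from spectral stability alone, in every dimension, for any number of components, and with optimal dependence on the measure of the set. Under nondegeneracy conditions on the ODE, we prove that the perturbed solutions converge to steady states. For a scalar bistable ODE and steep data, the convergence is exponential and the limit is stable. Finally, we prove that arbitrarily small smooth perturbations of a Turing-unstable constant state can converge to stable patterns with jumps.

## 1. Setting and previous results

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain. We consider
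$$u_t=f(u,v),\qquad v_t=D\Delta v+g(u,v)\tag{1}$$
with Neumann conditions for $v$. Here $u\in\mathbb R^n$, $v\in\mathbb R^m$, $D$ is positive diagonal, and $f,g\in C^1$. Solutions $w=(u,v)$ are mild solutions, continuous in time with values in $L^\infty\times C(\overline\Omega)$. Pointwise statements about $u$ hold for a.e. $x$.

Let $W=(U,V)$ be a steady state; then $V\in C^1(\overline\Omega)$. Let $J(x)$ be the Jacobian of $(f,g)$ at $W(x)$, with blocks $J_{11}=f_u,\dots,J_{22}=g_v$, and let $L=\operatorname{diag}(0,D\Delta)+J$ on $L^2$. *Spectral stability* means
$$\sup\operatorname{Re}\operatorname{spec}L<0.\tag{S}$$

If $U$ jumps, no continuous datum is uniformly close to it. Following Weinberger [We], $W$ is called *$(\varepsilon_0,A)$-stable* if, for $\varepsilon<\varepsilon_0$ and $|E|<\varepsilon^4$, the quantity
$$\|u-U\|_{L^\infty(\Omega\setminus E)}^2+\|v-V\|_{H^1}^2$$
stays below $A\varepsilon^2$ whenever it starts below $\varepsilon^2$.

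The best previous results known to me are the following.

* Härting, Marciniak-Czochra and Takagi [HMT, Theorems 2.3, 2.4] prove $(\varepsilon_0,A)$-stability for $N=m=1$ and $n\le2$. They assume a priori bounds on solutions and pointwise sign conditions, which for $n=1$ are
$$f_u\le-c<0,\qquad g_v\le-c,\qquad \det J>0.\tag{2}$$
They support convergence to a pattern, and its *de novo* formation from a nearly constant state, by simulations. The same stability notion is used in [TZ].
* Exponential stability in $L^\infty$ is proved for a class of patterns in [CMKS]. Kowall, Marciniak-Czochra and Münnich [KMM] prove it under (S) alone, for all $N,n,m$. These theorems require the data to share the jumps of $U$, so they exclude continuous data. For related existence and stability results see [KMT, ATZ, MCAM].
* Pego [P] and Novick-Cohen and Pego [NP] prove stability of discontinuous states, and convergence of smooth solutions to such states, for related equations with a Lyapunov functional. System (1) has no such functional in general. Even with one, convergence can fail [PP].

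## 2. New results

For $z=(\phi,\psi)$ and measurable $E\subset\Omega$, put
$$[z]_E=\|\phi\|_{L^\infty(\Omega\setminus E)}+\|\psi\|_\infty,\qquad
\omega(\mu)=\begin{cases}\mu,&N=1,\\ \mu\log(e+1/\mu),&N=2,\\ \mu^{2/N},&N\ge3.\end{cases}$$
We measure a perturbation by $\varepsilon=[w(0)-W]_E+\omega(|E|)$.

**Theorem A (stability).** *Assume (S). There is $\kappa>0$, and for each $M$ there are $\varepsilon_0,C>0$, with the following properties.*

*(a) If $w$ is a solution on $[0,T)$, $|u|\le M$ on $[0,T)\times E$, and $\varepsilon\le\varepsilon_0$, then*
$$[w(t)-W]_E\le C\big(e^{-\kappa t}[w(0)-W]_E+\omega(|E|)\big).\tag{3}$$
*If $N=1$, then also $\|v(t)-V\|_{H^1}\le C(\|v(0)-V\|_{H^1}+\varepsilon)$.*

*(b) Every global solution with $|w|\le M$ satisfies $\sup_t\|w(t)-W\|_p\le C\|w(0)-W\|_p$ for all $1\le p\le\infty$.*

*Conversely, (a) with $E=\emptyset$ implies (S).*

The sign conditions of [HMT] imply (S) (§8.1). So Theorem A contains their two stability theorems and **replaces $|E|<\varepsilon^4$ by $|E|<\varepsilon$** in them. This exponent is optimal, as is $\omega$ in every dimension (§8.3). The case $E=\emptyset$ is the stability theorem of [KMM] for (1).

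Now fix compact sets $F\subset\overline\Omega$ and $K\subset\mathbb R^n$. One may take $F=\overline\Omega$, or a neighbourhood of the jumps. We use either of two hypotheses.

**(H1)** For each $s\in V(F)$, all equilibria of $\xi'=f(\xi,s)$ in $K$ are hyperbolic, and some $\mathcal E_s\in C^1(\mathbb R^n)$ satisfies $\nabla\mathcal E_s\cdot f(\cdot,s)<0$ at all other points of $K$.

**(H2)** $n=m=1$, and the nullcline $\{f=0\}$ has locally finite length. The set $\Sigma=\{f=f_u=0\}\cap(K\times V(F))$ is finite. If $x\in F$ and $(\xi,V(x))\in\Sigma$ for some $\xi$, then $\nabla V(x)\ne0$.

For $n=1$, (H1) just says that the zeros of $f(\cdot,s)$ are simple. (H2) allows folds, provided $V$ crosses the fold values transversally.

**Theorem B (convergence).** *Assume (S), and (H1) or (H2). There is $\varepsilon_1>0$ such that every global solution with $E\subset F$, $u\in K$ on $[0,\infty)\times E$, and $\varepsilon\le\varepsilon_1$ converges to a steady state $W_\infty=(U_\infty,V_\infty)$. Precisely, $[w(t)-W_\infty]_E\to0$, and $u(t)\to U_\infty$ a.e. and in $L^p$ for $p<\infty$. Moreover $[W_\infty-W]_E\le C\omega(|E|)$.*

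Conditions (2) alone do not imply convergence (§8.4). In the bistable case we can identify the limit.

**(H3)** $n=1$ and $K$ is an interval. For $s\in V(F)$, the function $f(\cdot,s)$ has exactly three zeros $k_-(s)<k_0(s)<k_+(s)$ in $K$. They are interior, with $f_u<0$ at $k_\pm$ and $f_u>0$ at $k_0$.

This structure persists for $s$ near $V(F)$.

**Theorem C (interface and rate).** *Assume (S) and (H3). There are $\varepsilon_2,\Lambda,\beta>0$ with the following property. If $E\subset F$, $u(0)\in K$ on $F$, and $\varepsilon\le\varepsilon_2$, the solution is global and converges as in Theorem B. There is a function $\theta$, of class $C^1$ near $F$, such that on $F$*
$$|\theta-k_0(V)|\le\Lambda\varepsilon,\qquad|\nabla\theta|\le\Lambda,\qquad U_\infty=k_\pm(V_\infty)\ \text{ where }\pm(u(0)-\theta)>0 .$$
*Suppose also that $u(0)$ is $C^1$ near $F$ and*
$$|\nabla u(0)|>\Lambda\quad\text{on }F\cap\{|u(0)-k_0(V)|\le\Lambda\varepsilon\}.\tag{4}$$
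*Then the interface $\{u(0)=\theta\}$ is a regular level set in $F$, the limit $W_\infty$ satisfies (S), and*
$$[w(t)-W_\infty]_E+\|u(t)-U_\infty\|_1=O(e^{-\beta t}).$$

**Theorem D (de novo formation).** *Let $n=m=1$ and $f,g\in C^2$. Let $(\bar u,\bar v)$ be a constant steady state with a stable Jacobian matrix and $f_u(\bar u,\bar v)>0$. Suppose that $u_-<\bar u<u_+$ are consecutive zeros of $f(\cdot,\bar v)$, that (2) holds at $(u_\pm,\bar v)$, and that the numbers $g_\pm=g(u_\pm,\bar v)$ have opposite signs. Define $\vartheta_\pm>0$ by*
$$\vartheta_++\vartheta_-=1,\qquad \vartheta_+g_++\vartheta_-g_-=0.$$
*For every $\Omega$, $D>0$ and $\sigma>0$ there is a nonempty open set of data in $C^1(\overline\Omega)\times C(\overline\Omega)$ such that:*

1. *$\|w(0)-(\bar u,\bar v)\|_\infty<\sigma$;*
2. *the solution converges exponentially in $L^1\times C(\overline\Omega)$ to a steady state $W_\infty$ satisfying (S);*
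3. *a $C^1$ hypersurface divides $\Omega$ into open sets $\Omega_\pm$, with $|W_\infty-(u_\pm,\bar v)|<\sigma$ on $\Omega_\pm$ and $\big||\Omega_\pm|/|\Omega|-\vartheta_\pm\big|<\sigma$.*

This applies to the two-component receptor model of [HMT] (§8.2). The data we construct oscillate rapidly, and no claim is made about all small perturbations. To my knowledge, Theorems B–D, and Theorem A beyond the cases credited above, are new.

## 3. Linear estimates

Let $P_t=e^{t(D\Delta-1)}$. We use two standard bounds. The kernel of $P_t$ is at most $Ce^{-t}(1+t^{-N/2})e^{-c|x-y|^2/t}$ [Da, Theorem 3.2.9]. For $1\le p\le q\le\infty$ [Wi, Lemma 1.3],
$$\|\nabla P_t\|_{p\to q}\le Ce^{-t}\big(1+t^{-\frac12-\frac N2(\frac1p-\frac1q)}\big).\tag{5}$$

Let $G(x)$ be $1$, $\log(e+1/|x|)$ or $|x|^{2-N}$ for $N=1$, $N=2$ or $N\ge3$ respectively. The time integral of $e^{t/2}$ times the kernel is at most $CG(x-y)$. The Kato norm
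$$\|k\|_*=\sup_{x\in\overline\Omega}\int_\Omega G(x-y)|k(y)|\,dy$$
satisfies $\|k\|_*\le C\|k\|_N$ by Hölder's inequality, and $\|1_E\|_*\le C\omega(|E|)$ by rearrangement.

Suppose that $z=(\phi,\psi)$ satisfies $z_t=(0,D\Delta\psi)+O(|z|)$. Gronwall's inequality gives $\|z(t)\|_p\le Ce^{Ct}\|z(0)\|_p$. Splitting Duhamel's integral at $t-\tau$ gives, for $p\le q$ and $0<\tau\le1$,
$$\|\psi(t)\|_q\le\|P_t\psi(0)\|_q+C\int_{(t-\tau)_+}^t\|z\|_q\,dt'+C_\tau\int_0^te^{-(t-t')}\|z\|_p\,dt'.\tag{6}$$

The operator $L$ generates an analytic semigroup. So under (S) we can fix $\kappa\in(0,\frac14]$ with
$$\|e^{tL}\|_{2\to2}\le Ce^{-3\kappa t}.\tag{7}$$

The next lemma is essentially known [KMM]. We prove it because we need uniform constants.

**Lemma 1.** *(i) Estimate (7) implies $|e^{tJ_{11}(x)}|\le Ce^{-3\kappa t}$ a.e., and $\|e^{tL}\|_{p\to p}\le C_1e^{-2\kappa t}$ for $1\le p\le\infty$.*

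*(ii) Suppose the eigenvalues of $J_{11}(x)$ have real part at most $-c<0$ a.e. Then eigenfunctions of $L$ with $\operatorname{Re}\lambda\ge0$ belong to $L^\infty\times C(\overline\Omega)$. If there are none, (S) holds.*

*Proof.* (i) Let balls $B_i$ shrink to a Lebesgue point $x$ of $J_{11}$. For $q\in\{2,\infty\}$ put $z_i=e^{tL}(|B_i|^{-1/q}1_{B_i}\xi,0)$. On bounded time intervals, $z_i$ is bounded in $L^q$ and tends to $0$ in $L^1$. By (6), $\psi_i\to0$ in $L^q$, and hence $\phi_i(t)-e^{tJ_{11}}\phi_i(0)\to0$ in $L^q$. Therefore
$$|e^{tJ_{11}(x)}\xi|\le\liminf_i\|z_i(t)\|_q.\tag{8}$$
The case $q=2$ is the first claim.

Now let $z=e^{tL}z_0$. Let $X$ and $Y$ be the suprema of $e^{2\kappa t}\|\phi\|_\infty$ and $e^{2\kappa t}\|\psi\|_\infty$ on $[0,T]$. The equation for $\phi$ gives $X\le C\|z_0\|_\infty+CY$. Estimates (6) and (7) give $Y\le C_\tau\|z_0\|_\infty+C\tau(X+Y)$. Taking $\tau$ small proves the case $p=\infty$. The adjoint has the same form, so duality and interpolation give all $p$.

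(ii) For $\operatorname{Re}\lambda\ge0$, eliminate $\phi$ from the resolvent equation. This leaves the operator $-D\Delta+Q(\cdot,\lambda)$, with the bounded potential
$$Q(x,\lambda)=\lambda-J_{22}-J_{21}(\lambda-J_{11})^{-1}J_{12}.\tag{9}$$
It is Fredholm of index zero, and its kernel consists of continuous functions. If there are no eigenvalues, the closed right half-plane therefore lies in the resolvent set. Sectoriality then gives (S). ∎

The following estimate is the main tool. It treats the values of $\phi$ on $E$ as an external input.

**Lemma 2.** *Assume (S). There are $\eta\in(0,\kappa/C_1]$ and $C_0$ with the following property. Let $\ell\ge1$, $\ell\,\omega(|E|)\le\eta$ and $0\le\beta\le\kappa$. Let $k\ge0$ vanish off $E$. Suppose $z$ is a bounded mild solution of $z_t=Lz+h$ on $[0,T]$ with*
$$|h|\le\eta|z|\ \text{ off }E,\qquad |h|\le\ell|z|\ \text{ on }E,\tag{10}$$
*and $|\phi(t,x)|\le e^{-\beta t}k(x)$ on $E$. Then*
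$$[z(t)]_E\le C_0\big(e^{-\kappa t}[z(0)]_E+\ell e^{-\beta t}\|k\|_*\big).$$

*Proof.* Let $a(t)$ be the expression in parentheses, increased by an arbitrarily small constant if it vanishes. Then $a(t')\le e^{\kappa(t-t')}a(t)$ for $t'\le t$. Put
$$R=\sup_{[0,T]}\frac{[z]_E}a,\qquad b=1+\eta R+\ell R\,1_E+\frac{k}{\|k\|_*},$$
omitting the last term if $k=0$. Then $|h|\le a(t)b(x)$ and $|\phi(0)|\le a(0)b$. Also $\|b\|_*\le C(1+\eta R)$, and $b=1+\eta R$ off $E$.

Let $z^0=(\phi^0,\psi^0)$ solve the triangular system
$$\phi^0_t=J_{11}\phi^0+h_1,\qquad \psi^0_t=(D\Delta-1)\psi^0+J_{21}\phi^0+h_2,\qquad z^0(0)=z(0).$$
Lemma 1 gives $|\phi^0|\le Ca(t)b(x)$. The kernel bound then gives $\|\psi^0(t)\|_\infty\le Ca(t)(1+\|b\|_*)$. The remainder is
$$z(t)-z^0(t)=\int_0^te^{(t-t')L}\big(J_{12}\psi^0,(J_{22}+1)\psi^0\big)\,dt'.$$
By Lemma 1, its sup norm is at most $Ca(t)(1+\eta R)$. Altogether $R\le C(1+\eta R)$, with $C$ independent of $\eta,\ell,\beta,E,k,T$. Choose $\eta\le1/(2C)$. ∎

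Given $M\ge\|W\|_\infty$, choose $r\in(0,1]$ so that the Jacobian of $(f,g)$ is within $\eta$ of $J(x)$ on the $r$-ball about $W(x)$. Call a solution *admissible* if $[w-W]_E\le r$ and $|u|\le M$ on $E$. By the mean value theorem, **the difference of two admissible solutions satisfies (10)**, with $\ell=\ell(M)$.

## 4. Proof of Theorem A

We may assume $M\ge\|W\|_\infty$. Put $z=w-W$.

(a) As long as $w$ is admissible, Lemma 2 with $k=2M1_E$ and $\beta=0$ gives (3). For small $\varepsilon_0$, the right side of (3) is below $r/2$. By continuity, $w$ remains admissible.

We also have
$$\psi(t)=P_t\psi(0)+\int_0^tP_{t-t'}\big(\psi+g(w)-g(W)\big)\,dt',\tag{11}$$
where the source is bounded by $C(\varepsilon+1_E)$. For $N=1$ its $L^1$ norm is at most $C\varepsilon$. The operators $P_t$ are contractions on $H^1$, and $\|P_t\|_{L^1\to H^1}\le Ce^{-t}(1+t^{-3/4})$. This proves the $H^1$ estimate.

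(b) On $[0,1]$ we have $\|z(t)\|_p\le C\|z(0)\|_p$. By (6), $\|\psi(1)\|_\infty\le C\tau+C_\tau\|z(0)\|_1$. The set $E=\{|\phi(1)|>\varepsilon_0/3\}$ satisfies $\|1_E\|_p\le C\|z(0)\|_p$ for all $p$.

Hence there is $c>0$ such that (a) applies from time $1$ if $\|z(0)\|_1\le c$. In that case $z_t=Lz+h$ with $|h|\le\eta|z|+C1_E$ for $t\ge1$. Lemma 1 gives
$$\sup_{t\ge1}\|z\|_p\le C\|z(0)\|_p+\frac{C_1\eta}{2\kappa}\sup_{t\ge1}\|z\|_p,$$
and the last term can be absorbed. If $\|z(0)\|_1>c$, the claim follows from $|z|\le2M$.

For the converse, apply (3) with $E=\emptyset$ to the data $W+\tau z_0$, divide by $\tau$, and let $\tau\to0$. This shows that $e^{tL}$ decays exponentially on $L^\infty\times C(\overline\Omega)$. Now (8) with $q=\infty$ and Lemma 1(ii) give (S). ∎

## 5. Proof of Theorem B

We use a small-gain argument, in the spirit of control theory [JTP]. For a bounded function of time, write
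$$\operatorname{osc}\xi=\lim_{t_0\to\infty}\ \sup_{t,t'\ge t_0}|\xi(t)-\xi(t')|.$$

**Lemma 3.** *Under (H1) there are $r_1,C>0$ with the following property. Let $s_0\in V(F)$, and let $s(t)$ be continuous with $|s(t)-s_0|\le r_1$. If $\xi'=f(\xi,s(t))$ and $\xi(t)\in K$ for all $t\ge0$, then $\operatorname{osc}\xi\le C\operatorname{osc}s$.*

*Proof.* By compactness it suffices to treat one $s_0$. Let $e_i$ be the finitely many equilibria in $K$, and let $\mathcal E=\mathcal E_{s_0}$. Fix a small $\rho$ such that the closed balls $\overline B(e_i,2\rho)$ are disjoint.

For small $r_1$, the function $\mathcal E(\xi)$ decreases at a fixed positive rate outside the $\rho$-balls. The speed of $\xi$ is bounded, so crossing an annulus $\rho\le|\xi-e_i|\le2\rho$ lowers $\mathcal E$ by at least some fixed $\gamma>0$. Choose $\rho'<\rho$ with $|\mathcal E-\mathcal E(e_i)|\le\gamma/4$ on $\overline B(e_i,\rho')$. Decrease $r_1$ so that $\mathcal E(\xi)$ also decreases at a positive rate outside the $\rho'$-balls.

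Then $\xi$ reaches these smaller balls, and every excursion from their union ends in finite time. Suppose an excursion starts at the $i$th ball, leaves $B(e_i,2\rho)$, and ends at the $j$th ball. Then $\mathcal E(e_j)\le\mathcal E(e_i)-\gamma/2$. All other excursions return to their starting ball. So there are finitely many excursions of the first kind, and $\xi$ eventually stays in one ball $B(e_i,2\rho)$.

From then on, for $\tau\ge0$, the function $\zeta=\xi(\cdot+\tau)-\xi$ solves $\zeta'=f_u(e_i,s_0)\zeta+b$ with
$$|b|\le\eta'|\zeta|+C|s(\cdot+\tau)-s|.$$
Here $\eta'\to0$ as $\rho,r_1\to0$. Since $\zeta$ is bounded, we can integrate its stable part forward and its unstable part backward. This gives
$$|\zeta(t)|\le C'e^{-c(t-t_0)}|\zeta(t_0)|+C'\sup_{[t_0,\infty)}|b|,$$
where $c,C'$ depend only on the matrices $f_u(e_i,s_0)$. Take the supremum over $\tau$, let $t\to\infty$, and then let $t_0\to\infty$. We obtain $\operatorname{osc}\xi\le C'\eta'\operatorname{osc}\xi+C\operatorname{osc}s$. It suffices to have chosen $\rho,r_1$ with $C'\eta'\le\frac12$. ∎

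By Theorem A, the solution $w$ is admissible and $\|v-V\|_\infty\le C\varepsilon$. Put
$$\delta=\lim_{t_0\to\infty}\sup_{t,t'\ge t_0}[w(t)-w(t')]_E,\qquad O(x)=1_E(x)\operatorname{osc}u(\cdot,x).$$
Apply Lemma 2 to $w(t_0+\tau+\cdot)-w(t_0+\cdot)$, with $\beta=0$ and $k=1_E\sup_{t,t'\ge t_0}|u(t)-u(t')|$. The bound is uniform in $\tau\ge0$, so $\delta\le C_0\ell\|k\|_*$. As $t_0\to\infty$, we have $k\to O$ in $L^N$. Hence
$$\delta\le C_0\ell\|O\|_*.\tag{12}$$

We claim that, for small $\varepsilon$,
$$\|O\|_*\le\frac{\delta}{2C_0\ell}.\tag{13}$$
Together, (12) and (13) give $\delta=0$ and $O=0$ a.e., which is the asserted convergence. Dominated convergence in Duhamel's formula shows that the limit is stationary, and (3) gives the bound on $[W_\infty-W]_E$.

**Proof of (13) under (H1).** Lemma 3 gives $O\le C\delta1_E$. So $\|O\|_*\le C\omega(|E|)\delta$.

**Proof of (13) under (H2).** Fix $\delta'>\delta$. Choose $t_1\ge1$ so that $\tilde v=v(t_1)$ satisfies $\|v(t)-\tilde v\|_\infty\le\delta'$ for $t\ge t_1$. By (5) and (11),
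$$\|\tilde v-V\|_{C^1}\le C\big(\varepsilon+|E|^{1/(2N)}\big).$$

Let $F_0$ consist of those $x\in F$ for which $V(x)$ is at distance at most $\rho_0$ from the projection of $\Sigma$ to the $v$-axis. Fix $\rho_0$ so small that $\nabla V\neq0$ on $F_0$. For small $\varepsilon$,
$$\|1_{F_0\cap\{|\tilde v-s|\le\delta'\}}\|_*\le C\delta'\qquad\text{for all }s.\tag{14}$$
To see this, extend $V$ and $\tilde v$ by a bounded $C^1$ extension operator. Cover $F_0$ by finitely many cubes, in each of which some $|\partial_iV|\ge2c$, and hence $|\partial_i\tilde v|\ge c$. In such a cube, each line in direction $i$ meets the set in (14) in length at most $2\delta'/c$. Since $G$ is radially nonincreasing and locally integrable on hyperplanes, (14) follows.

Let $x\in E$ and $\liminf u(t,x)<\xi<\limsup u(t,x)$. The level $\xi$ is crossed in both directions after time $t_1$. By the intermediate value theorem, $f(\xi,v(t,x))=0$ for some $t\ge t_1$. Thus $O(x)$ is at most the measure of the set of $\xi\in K$ for which some $s$ satisfies
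$$f(\xi,s)=0,\qquad|s-\tilde v(x)|\le\delta',\qquad|s-V(x)|\le C\varepsilon.$$

Fix $\rho<\rho_0/2$, and let $\Gamma_\rho$ be the part of the nullcline within distance $\rho$ of $\Sigma$. By compactness and the implicit function theorem, for small $\varepsilon$ each such pair $(\xi,s)$ lies on $\Gamma_\rho$ or on one of finitely many fixed Lipschitz graphs over the $s$-axis. These graphs contribute at most $C_\rho\delta'$ to $O(x)$. The set $\Gamma_\rho$ contributes only if $x\in F_0$. Tonelli's theorem and (14) give
$$\|O\|_*\le C_\rho\,\omega(|E|)\delta'+C\delta'\int\#\{s:(\xi,s)\in\Gamma_\rho\}\,d\xi .$$
The integral is at most the length of $\Gamma_\rho$, which tends to $0$ with $\rho$. Choose $\rho$ small, then $\varepsilon_1$ small, and let $\delta'\downarrow\delta$. ∎

## 6. Proof of Theorem C

Choose $\rho,\lambda,r_1,c>0$ so that the following hold for $x$ near $F$ and $|s-V(x)|\le r_1$.

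* The $2\rho$-neighbourhoods of the three points $k_i(V(x))$ are disjoint and lie in $K$.
* We have $f_u(\cdot,s)\ge\lambda$ on the middle neighbourhood and $f_u(\cdot,s)\le-\lambda$ on the outer ones.
* At points of $K$ at distance at least $\rho$ from all three points, $f(\cdot,s)$ has the sign of $f(\cdot,V(x))$ and modulus at least $c$.

Let $I_i(x)$ be the closed $\rho$-neighbourhoods. As long as $|v-V|\le r_1$, the intervals $K$ and $I_\pm(x)$ are forward invariant, and $I_0(x)$ is backward invariant. By Theorem A and continuity, the solution is global, $u\in K$ on $F$, and $|v-V|\le C\varepsilon\le r_1/2$. Since (H3) implies (H1), Theorem B applies.

**The threshold.** By backward invariance and nested intervals, the equation $\Theta_t=f(\Theta,v(t,x))$ has a solution that stays in $I_0(x)$ for all $t\ge0$. It is unique because $f_u\ge\lambda$ there. Set $\theta(x)=\Theta(0,x)$.

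A bounded solution of $\zeta'=a\zeta+b$ with $a\ge\lambda$ satisfies
$$\zeta(t)=-\int_t^\infty e^{-\int_t^{t'}a}\,b(t')\,dt'.$$
Applied to $\Theta-k_0(V(x))$, this gives $|\theta-k_0(V)|\le C\varepsilon$.

Next apply it to $\Theta(\cdot,y)-\Theta(\cdot,x)$ for $y$ near $x$. By (5), $\|\nabla v(t)\|_\infty\le C(1+t^{-1/2})$, so this difference is $O(|x-y|)$ uniformly in $t$. Dominated convergence now gives
$$\nabla\theta(x)=-\int_0^\infty e^{-\int_0^tf_u}\,f_v\nabla v(t,x)\,dt,$$
with $f_u,f_v$ evaluated along $(\Theta,v)(\cdot,x)$. This expression is continuous in $x$ and bounded independently of the data. We fix $\Lambda$ accordingly.

Let $x\in F$ and $d(x)=|u(0,x)-\theta(x)|>0$. The difference $u-\Theta$ keeps its sign, and grows at exponential rate at least $\lambda$ while $u\in I_0(x)$. Outside the three intervals, $u$ moves with speed at least $c$. So $u$ enters the corresponding interval $I_\pm(x)$ by the time
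$$T(x)=C+\lambda^{-1}\log^+(2\rho/d(x)),$$
and stays there. This proves the formula for $U_\infty$.

**The rate.** Under (4), $\nabla(u(0)-\theta)\ne0$ on $F\cap\{d=0\}$. Hence $|F\cap\{d\le\tau\}|=O(\tau)$. With $\beta=\min(\kappa,\lambda/(2N))$, it follows that $e^{\beta T(\cdot)}\in L^N(F)$.

Put $z=w-W_\infty$, a difference of admissible solutions, and let $Y=\sup_{t\le T'}e^{\beta t}[z(t)]_E$. For $x\in E$ and $t\ge T(x)$ we have $\phi_t=a\phi+O(|\psi|)$ with $a\le-\lambda$. Before that time $\phi$ is bounded. Thus
$$|\phi(t,x)|\le Ce^{-\beta t}\big(e^{\beta T(x)}+Y\big)\qquad(x\in E,\ t\le T').$$
Lemma 2 gives $Y\le C_w+C\omega(|E|)Y$, where only $C_w$ depends on the solution. For small $\varepsilon_2$, this bounds $Y$ independently of $T'$. Both decay estimates follow.

**Stability of the limit.** We have $f_u(W_\infty)\le-\lambda$ a.e. on $E$, and $f_u(W_\infty)\le-3\kappa+\eta<0$ off $E$. By Lemma 1(ii), it suffices to exclude a bounded eigenfunction $z_0$ at $W_\infty$ whose eigenvalue $\mu$ has $\operatorname{Re}\mu\ge0$. The function $z=e^{\mu t}z_0$ would satisfy (10). The preceding estimate with $T(x)=0$ would then force it to decay, a contradiction. ∎

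**Uniformity.** In these proofs, $\varepsilon_2$, $\Lambda$, $\beta$ and the constant in (3) depend on $W$ only through a bound for $\|W\|_\infty$, the constants in (7), and a compact set containing $V(F)$ on which (H3) holds.

## 7. Proof of Theorem D

Translate so that $\bar u=\bar v=0$. Fix an interval $K$ slightly larger than $[u_-,u_+]$. Then the structure in (H3) holds for all small $|s|$, and $K$ is invariant while $|v|$ is small.

We first study the averaged, or shadow, system
$$\hat u_t(t,y)=f(\hat u,\hat v),\qquad \hat v'(t)=\int_0^1g(\hat u,\hat v)\,dy.\tag{15}$$
Let $u^\sharp=u_-$ on $(0,\vartheta_-)$ and $u^\sharp=u_+$ on $(\vartheta_-,1)$. Functions of $y$ are extended to be even and $2$-periodic.

**Step 1: an exact connecting orbit of (15).** Let $\gamma_\pm$ be orbits of $\gamma'=f(\gamma,0)$ from $0$ to $u_\pm$. Put
$$a_\pm(t)=\frac1{g_\pm}\frac d{dt}g(\gamma_\pm(t),0).$$
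Then $\int a_\pm=1$, and $g(\gamma_\pm,0)=g_\pm H*a_\pm$, where $H$ is the Heaviside function. By hyperbolicity, $|a_\pm(t)|\le Ce^{-c|t|}$ and $|\gamma_\pm(t)|\le C\min(1,e^{ct})$.

Let $\varrho(t)=\frac\alpha2e^{-\alpha|t|}$ and $p_\pm=a_\mp*\varrho$; note the exchange of signs. For small $\alpha\in(0,c)$,
$$|p_\pm/\varrho-1|\le\int|a_\mp(t)|(e^{\alpha|t|}-1)\,dt\le\tfrac12.$$
So $p_\pm$ are probability densities. Since convolution is commutative,
$$\sum_\pm\vartheta_\pm\,g(\gamma_\pm,0)*p_\pm=(\vartheta_+g_++\vartheta_-g_-)\,H*a_+*a_-*\varrho=0.\tag{16}$$

Choose a sign with probabilities $\vartheta_\pm$, and then a delay $t'$ with density $p_\pm$. Let $u^*(0,\cdot)$ be the nondecreasing function on $(0,1)$ with the same distribution as $\gamma_\pm(-t')$. Let it evolve by $u^*_t=f(u^*,0)$.

Identity (16) says that $\int_0^1g(u^*,0)\,dy=0$ for all $t$. Thus $(u^*,0)$ solves (15). Moreover $\|u^*(t)\|_1\le Ce^{\alpha t}$, and $u^*(t)\to u^\sharp$ in $L^1$ as $t\to\infty$.

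**Step 2: making the datum uniformly small.** Fix a small $\sigma_1\in(0,\sigma)$, and $T_1>0$ with $\|u^*(T_1)-u^\sharp\|_1<\sigma_1/2$. Solve (15) from time $-T$, starting with $\hat v=0$ and with $u^*(-T)$ truncated at $\pm\sigma_1$. The truncation acts on a set $B$ with $|B|\le Ce^{-\alpha T}/\sigma_1$.

Let $\xi'=f(\xi,\hat v)$ with $\xi(-T)=0$. Put $X=|(\xi,\hat v)|$, using a Euclidean norm in which the stable Jacobian at the origin is strictly dissipative. Put $Y(t)=\int_{-T}^tX$. We argue as long as $X+Y$ stays below a small constant independent of $T$.

For $y\notin B$ we can write $\hat u-\xi=e^qu^*$ with $q(-T)=0$, since solutions of a scalar ODE do not cross. With $b(\zeta)=f(\zeta,0)/\zeta$,
$$q_t=b(e^qu^*)-b(u^*)+O(X).$$
The function $\zeta b'(\zeta)$ is $O(|\zeta|)$, and it is negative near $u_\pm$. So for small $q_0$, the supremum of its positive part over $\{e^q\gamma_\pm(t):|q|\le q_0\}$ is integrable over $t\in\mathbb R$. Each $u^*(\cdot,y)$ is a translate of $\gamma_+$ or $\gamma_-$. Gronwall's inequality and continuity therefore give $|q|\le CY<q_0$, uniformly in $y$ and $T$.

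By (16),
$$\hat v'-g(\xi,\hat v)=\int_0^1\big(g(\hat u,\hat v)-g(\xi,\hat v)-g(u^*,0)\big)\,dy.$$
The integrand is bounded on $B$. Off $B$ it equals
$$g(e^qu^*,0)-g(u^*,0)+O(X|u^*|)=O\big((X+Y)|u^*|\big).$$
Hence, for some $\lambda_0>0$,
$$X'\le-\lambda_0X+C|B|+Ce^{\alpha t}(X+Y).$$
The function $Z=X+\lambda_0Y$ thus satisfies $Z'\le C|B|+Ce^{\alpha t}Z$ and $Z(-T)=0$. Consequently
$$\sup_{[-T,T_1]}Z\le C(T+T_1)|B|\exp(Ce^{\alpha T_1}/\alpha)\longrightarrow0\qquad(T\to\infty).$$
This justifies the smallness assumption for large $T$. It also gives $\|\hat u(T_1)-u^*(T_1)\|_1\to0$.

Fix a large $T$ and shift time. We have found $\tau>0$ and a nondecreasing $\varphi$ with $|\varphi|\le\sigma_1$ such that the solution of (15) with datum $(\varphi,0)$ satisfies
$$\sup_{[0,\tau]}|\hat v|<\sigma_1,\qquad\|\hat u(\tau)-u^\sharp\|_1<\sigma_1.\tag{17}$$
By Gronwall's inequality, (17) persists under $L^1$-small changes of $\varphi$ that keep $|\varphi|\le\sigma_1$. We may therefore assume that $\varphi$ is smooth on $\mathbb R$, with $\varphi'>0$ on $(0,1)$.

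**Step 3: return to (1).** Let $w_j$ solve (1) with datum $(\varphi(jx_1),0)$. The pair $\hat w_j=(\hat u(t,jx_1),\hat v(t))$ solves (1) up to a residual in the second equation, namely
$$\int_0^1g(\hat u,\hat v)\,dy-g(\hat w_j).$$
These residuals are bounded and tend to zero weak-$*$ as $j\to\infty$. Their heat Duhamel integrals tend to zero pointwise and are equicontinuous, so they tend to zero uniformly. Gronwall's inequality gives
$$w_j-\hat w_j\to0\quad\text{uniformly on }[0,\tau]\times\overline\Omega.\tag{18}$$

**Step 4: uniformly stable target patterns.** Let $\chi_j^\pm$ be the indicator of $\{u^\sharp(jx_1)=u_\pm\}$. Then $\chi_j^\pm\to\vartheta_\pm$ weak-$*$.

The functions $h_\pm(s)=g(k_\pm(s),s)$ satisfy $h_\pm'(0)=\det J/f_u<0$, the right side being evaluated at $(u_\pm,0)$. Extend them from a neighbourhood of $0$ to $\mathbb R$ with $-C\le h_\pm'\le-c$. The Neumann problem
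$$D\Delta V_j+\sum_\pm\chi_j^\pm h_\pm(V_j)=0$$
has a solution between constant sub- and supersolutions independent of $j$. By elliptic regularity, $(V_j)$ is precompact in $C^1$. Any limit solves $D\Delta V+\sum\vartheta_\pm h_\pm(V)=0$, and testing with $V$ gives $V=0$. Thus $V_j\to0$. For large $j$,
$$W_j=\Big(\sum_\pm\chi_j^\pm k_\pm(V_j),\,V_j\Big)$$
is a steady state of (1).

We use the classical diagonal Lyapunov weight [Cr]. For a matrix satisfying (2) there is $\mu>0$ with
$$(\mu f_v+g_u)^2<4\mu f_ug_v.$$
Indeed, take $\mu=|g_u/f_v|$ if $f_vg_u\ne0$, and take $\mu$ large or small otherwise. Let $\mu_\pm$ be such weights at $(u_\pm,0)$. Along the linearization at $W_j$, the energy $\int(\sum\chi_j^\pm\mu_\pm\phi^2+\psi^2)$ decays at a rate independent of large $j$. So (7) holds uniformly. Theorem C applies to $W_j$ with $F=\overline\Omega$, and its constants are independent of $j$ and $\sigma_1$.

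**Step 5: conclusion.** Let $E=\{x:|\hat u(\tau,jx_1)-u^\sharp(jx_1)|>\sqrt{\sigma_1}\}$. By (17) and (18), for large $j$,
$$|E|<2\sqrt{\sigma_1}\,|\Omega|,\qquad[w_j(\tau)-W_j]_E<2\sqrt{\sigma_1}.$$
Thus the size $\varepsilon$ of $w_j(\tau)$, as a perturbation of $W_j$, is as small as we wish.

It remains to check (4) at time $\tau$. The function $\hat u(\tau,\cdot)$ is increasing on $(0,1)$. For small $\sigma_1$, (17) therefore implies
$$|\hat u(\tau,y)|\ge\tfrac12\min|u_\pm|\qquad\text{if }\operatorname{dist}(y,\mathbb Z)\le\tfrac12\min\vartheta_\pm .$$
On the set in (4), $|\hat u(\tau,jx_1)|\le\Lambda\varepsilon+o(1)$ as $j\to\infty$. So there $jx_1$ stays away from $\mathbb Z$, and $|\varphi'(jx_1)|\ge c>0$.

Differentiating the ODE in $x$ and using (5), we get
$$|\nabla u_j(\tau,x)|\ge c_\tau|\nabla u_j(0,x)|-C_\tau,$$
with $c_\tau>0$ and $C_\tau$ independent of $j$. This proves (4) for large $j$.

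Fix such a $j$. The inequalities used persist for data close to $w_j(0)$ in $C^1\times C$. Theorem C gives exponential convergence to a state satisfying (S), with phases $\Omega_\pm=\{\pm(u(\tau)-\theta)>0\}$. Off $E$, these sets coincide with $\{\chi_j^\pm=1\}$. Also $\|V_\infty-V_j\|_\infty\le C\varepsilon$. Taking $\sigma_1$ small, and then $j$ large, gives assertions 1–3. ∎

## 8. Applications and sharpness

### 8.1 The conditions of [HMT] imply (S)

For $m=1$, formula (9) reads $Q=\det(\lambda-J)/\det(\lambda-J_{11})$. For real $y$, put $\Pi=|\det(iy-J_{11})|^2\operatorname{Re}Q(x,iy)$.

For $n=1$, we have $\Pi=-f_u\det J-g_vy^2$, which is positive under (2).

For $n=2$, let $S$ be the sum of the principal $2\times2$ minors of $J$. Then
$$\Pi=-\det J\det J_{11}+\big(\det J+\operatorname{tr}J\det J_{11}-S\operatorname{tr}J_{11}\big)y^2-g_vy^4.$$
Condition (2.12) of [HMT] says that the middle coefficient is nonnegative. Their conditions (2.11) and (2.14) give $\det J<0$, $g_v<0$, $\operatorname{tr}J_{11}\le-c$ and $\det J_{11}\ge c$. So again $\Pi>0$.

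In both cases $J_{11}$ is uniformly stable, and $Q-\lambda$ is bounded and holomorphic in the right half-plane. The maximum principle gives $\operatorname{Re}Q>0$ for $\operatorname{Re}\lambda\ge0$. An eigenfunction would satisfy $\int (D|\nabla\psi|^2+\operatorname{Re}Q\,|\psi|^2)=0$, so there is none. Lemma 1(ii) gives (S).

### 8.2 The receptor model

The two-component model of [HMT] is
$$f=-(1+v)u+m_1h(u),\qquad g=-(\mu_3+u)v+m_2h(u),\qquad h(u)=\frac{u^2}{1+ku^2},$$
with positive parameters and $2\sqrt k<m_1<m_2$. For $0\le v<v_r=m_1/(2\sqrt k)-1$, the function $f(\cdot,v)$ has three simple zeros $0<k_0(v)<k_+(v)$. At the outer two, $f_u<0$, $g_v<0$ and
$$\det J=-\mu_3f_u+u\big(1+(m_2-m_1)h'(u)\big)>0.$$
So Theorems A–C apply, in every dimension, to all steady states with $0\le V<v_r$ on $\overline\Omega$ and $U\in\{0,k_+(V)\}$.

Let $(\bar u,\bar v)$ be a positive constant state with a stable Jacobian and $f_u>0$, as provided by [HMT, Theorem 3.10]. Then $\bar u=k_0(\bar v)$, and $g_-=-\mu_3\bar v<0$. At the nonzero roots of $f(\cdot,\bar v)$,
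$$g=-\mu_3\bar v+u\Big(\frac{m_2}{m_1}(1+\bar v)-\bar v\Big).$$
This expression increases with $u$ and vanishes at $\bar u$. Hence $g_+>0$, and Theorem D applies for every $D>0$.

### 8.3 The modulus $\omega$ is optimal

Take $D=1$, $f=u(1-u)(u-\frac12)$ and $g=u-v$. Let $U$ be the indicator of a closed ball in $\Omega$, and let $V=(1-\Delta)^{-1}U$. Then (2) holds.

Let $B$ be a small ball about a fixed point $x_0\in\Omega$ with $U(x_0)=0$. Take $v(0)=V$. Take a continuous $u(0)$ with $U+1_B\le u(0)\le1$ that equals $U$ off a set $E$ of measure $2|B|$.

Then $[w(0)-W]_E=0$, while $u(t)\ge U+1_B$ for all $t$. Comparison with the Dirichlet Green function of a fixed ball about $x_0$ gives
$$\liminf_{t\to\infty}\,(v-V)(t,x_0)\ge\big((1-\Delta)^{-1}1_B\big)(x_0)\ge c\,\omega(|E|).$$
In particular, for $N=1$ the condition $|E|<\varepsilon$ cannot be relaxed to $|E|<\varepsilon^a$ with $a<1$.

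### 8.4 Conditions (2) do not imply convergence

**Proposition.** *There is a $C^\infty$ system with $N=n=m=1$, arbitrarily large invariant rectangles, and a discontinuous steady state satisfying (2), which has nonconstant periodic solutions with $|u|\le2$ and arbitrarily small $\varepsilon$.*

*Proof.* Let $\Omega=(0,1)$ and $D=1$. Choose a smooth $f_0$ with simple attracting zeros at $0$ and $-1$, with $f_0=0$ on $[1,2]$, and with $uf_0(u)<0$ for $|u|\ge3$. For $j\ge4$, choose smooth cutoffs $\chi_j^\pm$ with disjoint supports in $(1,2)\times(-1,1)$, equal to $1$ near points $(\xi_j^\pm,0)$. Set
$$f=f_0(u)+\sum_{j,\pm}\chi_j^\pm\cdot\big(a_j^\pm(u-\xi_j^\pm)+b_j^\pm v\big),\qquad g=-v+\sum_{j,\pm}\chi_j^\pm\cdot c_j^\pm(u-\xi_j^\pm).$$
These functions are smooth if the coefficients decay fast enough. Large rectangles are invariant, and the steady state $U=-1_{(1/2,1)}$, $V=0$ satisfies (2).

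Fix $j$, and let $E^+=(0,1/j)$, $E^-=(1/j,2/j)$ and $E=E^+\cup E^-$. Solve
$$\psi''-(1+\lambda)\psi+(\zeta_+1_{E^+}+\zeta_-1_{E^-})\psi=0,\qquad\psi(0)=1,\quad\psi'(0)=0,$$
and put $\Phi(\lambda,\zeta_+,\zeta_-)=\psi'(1)$. This is an entire function.

Let $\zeta_0$ be the minimum of $\int(\psi'^2+\psi^2)/\int_E\psi^2$ over real $\psi\in H^1$. Then $\Phi(0,\zeta_0,\zeta_0)=0$. At this point, differentiating and integrating by parts gives
$$\partial_{\zeta_\pm}\Phi=-\psi(1)^{-1}\int_{E^\pm}\psi^2\in\mathbb R\setminus\{0\}.$$
So we can solve $\Phi=0$ locally as $\zeta_-=Z(\lambda,\zeta_+)$. Fix $\zeta_+=\zeta_0+i\tau$ with $\tau\ne0$ small. Then $Z(0,\zeta_+)$ is not real. Take $\lambda=i\nu$ with $\nu>0$ small, and $\zeta_-=Z(i\nu,\zeta_+)$.

Define real coefficients by
$$b_j^\pm c_j^\pm=\frac{\nu}{\operatorname{Im}(1/\zeta_\pm)},\qquad a_j^\pm=-b_j^\pm c_j^\pm\operatorname{Re}(1/\zeta_\pm),\qquad|b_j^\pm|=|c_j^\pm|.$$
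Then $\zeta_\pm=b_j^\pm c_j^\pm/(i\nu-a_j^\pm)$. The coefficients tend to $0$ with $\nu$, so they can be made to decay in $j$ as fast as required.

For small $\sigma>0$, put
$$v=\sigma\operatorname{Re}(e^{i\nu t}\psi),\qquad u=\xi_j^\pm+\sigma\operatorname{Re}\frac{b_j^\pm e^{i\nu t}\psi}{i\nu-a_j^\pm}\ \text{ on }E^\pm,\qquad u=U\ \text{ off }E.$$
Substitution shows that this is a periodic solution. It has $\varepsilon\le2/j+\sigma\|\psi\|_\infty$. ∎
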